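\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\widehat\nabla}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Quasi-linear operators with arbitrary kernels]{Quasi-linear nonlocal operators with arbitrary kernels in Lipschitz domains}
\author{Claude}
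\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Besov regularity up to the boundary for quasi-linear nonlocal Dirichlet problems on Lipschitz domains, for an arbitrary L\'evy measure. The measure may be discontinuous, singular or atomic, it need not have an order, and the constants do not depend on it. Solutions gain $1/p$ derivatives over the energy space if $p\ge2$. If $1<p<2$, they gain $1/2$ in general and $1/p$ for nonnegative data. For no measure and no domain can the exponent $1/p$ be improved. The proof rests on the submodularity of the minimal energy as a function of the domain, and on a Pythagorean inequality for nested domains that holds for every $p$. It also gives half a derivative for scalar convex energies with no upper growth condition. We deduce sharp domain perturbation estimates, and finite element error bounds that are uniform over all radially nonincreasing kernels.
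\end{abstract}

\maketitle

\section{Introduction}
Nonlocal operators describe diffusion by jumps, and the law of the jumps is part of the model. It is a pure power for isotropic stable processes. It is cut off at a finite horizon in peridynamics, integrable in dispersal models, carried by the axes for processes with independent coordinates, and atomic for lattice models. Existence and uniqueness for the Dirichlet problem require almost nothing of this law \cite{Foghem,Rutkowski}. The solutions have boundary layers, and the rate at which they can be approximated depends on their global smoothness, measured in the energy norm.

On Lipschitz domains, the main tool for nonlinear problems is the method of Savar\'e \cite{Savare}, which compares a minimizer with a localized translate of itself. Borthagaray and Nochetto \cite{BN} adapted it to the fractional Laplacian. Borthagaray, Li and Nochetto \cite{BLN} treated operators modeled on the fractional $p$-Laplacian of order $s$, and obtained $u\in B^{s+1/p}_{p,\infty}$ for $p\ge2$ and $u\in B^{s+1/2}_{p,\infty}$ for $p\le2$. Their localized translation distorts the jumps, so the kernel has to be regular as a function of the jump. For finite horizons they allow a discontinuous cutoff only if $p=2$ and the cutoff is H\"older continuous near the origin, and they ask whether this last condition is needed \cite[\S3.3]{BLN}. They also note that their exponent is not optimal for $p<2$, and that uniform convexity alone cannot improve it.

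This paper shows that no assumption on the law of the jumps is needed, for any $p$. In the same generality, it reaches the optimal exponent for $p<2$ when the datum is nonnegative.

Our setting is the following. Let $\Omega\subset\Rd$ ($d\ge1$) be a bounded Lipschitz domain and $p\in(1,\infty)$. Let $\kappa\ge0$, and let $\nu$ be any nonnegative Borel measure on $\Rd\setminus\{0\}$ such that
\begin{equation}\label{eq:levy}
\kappa+\int_\Rd\min\{1,|z|^p\}\,\nu(dz)=1 .
\end{equation}
Finiteness of the integral means that test functions have finite energy, and the value $1$ is a normalization. We write $v_h(x):=v(x+h)$ and $\delta_hv:=v_h-v$, and we set
\[
[v]^p:=\kappa\int_\Rd|\nabla v|^p\,dx+\iint_{\Rd\times\Rd}|\delta_zv(x)|^p\,dx\,\nu(dz).
\]
The \emph{model problem} is to minimize
\begin{equation}\label{eq:model}
\calF(v)=\frac1p[v]^p-\langle f,v\rangle
\end{equation}
among functions that vanish in $\Omega^c:=\Rd\setminus\Omega$. If $\nu$ is symmetric, the minimizer $u$ is the weak solution of
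\[
-\kappa\Delta_pu-2\int_\Rd|\delta_zu|^{p-2}\,\delta_zu\;\nu(dz)=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\Omega^c .
\]

We prove in Theorems \ref{T:main} and \ref{T:sub} that
\begin{align}
[u_h-u]&\lesssim|h|^{1/p}\,\|f\|_{\calB^{1/p'}_1}^{\frac1{p-1}}&&\text{if }p\ge2,\label{eq:I1}\\
[u_h-u]&\lesssim|h|^{1/2}\,\|f\|_*^{\frac{2-p}{p-1}}\|f\|_{\calB^{1/2}_1}&&\text{if }p<2,\label{eq:I2}\\
[u_h-u]&\lesssim|h|^{1/p}\,\|f\|_{\calB^{1/p}_\infty}^{\frac1{p-1}}&&\text{if }p<2\text{ and }f\ge0,\label{eq:I3}
\end{align}
with \emph{constants that depend only on $p$ and $\Omega$}. Here $p'=\frac p{p-1}$, $\|\cdot\|_*$ is the dual energy norm, and $\calB^\theta_r$ is the Besov scale built on it. For the fractional $p$-Laplacian this scale is $B^{-s+\theta}_{p',r}$, and \eqref{eq:I1}--\eqref{eq:I2} are the estimates of \cite{BLN}. These two bounds also hold for energies with variable coefficients. For $f=1$ and small $h$ we prove the two-sided estimate
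\begin{equation}\label{eq:I4}
[u_h-u]^p\simeq|h|\,[u]^p ,
\end{equation}
again uniformly in $\kappa$ and $\nu$ (Theorem \ref{T:exact}). Thus the gain is exactly $1/p$ for every operator in the class.

The argument does not need growth conditions either. Let $\calE$ be a translation invariant convex integral energy, local or nonlocal. For Lipschitz $f$ and smooth exterior data, Theorem \ref{T:nogrowth} gives
\begin{equation}\label{eq:I5}
\calE(u)+\calE(u_h)-2\,\calE\Big(\frac{u+u_h}2\Big)\le C|h|
\end{equation}
under a mild coercivity condition. In particular, scalar minimizers of $\int F(\nabla u)$ satisfy $|\nabla u|^{(p-2)/2}\nabla u\in B^{1/2}_{2,\infty}(\Omega)$ whenever $F$ is at least as convex as $|\xi|^p$, however fast and anisotropically it grows. Global results of this kind were known, also for systems, when the upper growth exponent is close to $p$ \cite{IK,Koch}.

We comment on other related work. For linear translation invariant operators of order $2s$ with rough kernels, $C^s$ boundary regularity is due to Ros-Oton and Weidner \cite{RW} and to Grube and Ros-Oton \cite{GR}. It requires $C^{1,\alpha}$ or Dini-type boundaries. On Lipschitz domains, sharp Sobolev estimates are known for the fractional Laplacian; see \cite{MY} and its references. Savar\'e's method has also been extended to operators built on the Riesz fractional gradient \cite{BDR}. All these results concern operators with a fixed order.

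The proofs use two ideas. First, we localize the \emph{domain} rather than the solution, so that only rigid translations occur. The minimal energy with a sign constraint is a submodular function of the domain, in analogy with Choquet's strong subadditivity of capacity \cite{Choquet}. Together with translation invariance, this makes it concave, hence Lipschitz, as the exterior is swept along a segment. The same mechanism is classical for the entropy of an interval in a translation invariant system \cite{Wehrl}. Second, if $f\ge0$, the solutions in nested sets $D\subset D'$ satisfy
\begin{equation}\label{eq:I6}
[u_{D'}-u_D]^p\simeq[u_{D'}]^p-[u_D]^p\qquad\text{for every }p\in(1,\infty)
\end{equation}
(Theorem \ref{T:pyth}). Convexity yields only ``$\lesssim$'' for $p>2$ and only ``$\gtrsim$'' for $p<2$. We obtain the other halves by means of homogeneous test functions of the two solutions. One of them is the test function of Picone's inequality \cite{AH,FS}.

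Both ideas are specific to scalar problems. We do not know whether the sign condition in \eqref{eq:I3} can be removed for general $\nu$.

Section \ref{S:notation} introduces the spaces, the geometric construction and the class of energies. Section \ref{S:regularity} proves \eqref{eq:I1}--\eqref{eq:I6} and answers the question about finite horizons. Section \ref{S:approx} treats perturbations of the domain and finite elements.

\section{Notation and assumptions}\label{S:notation}

Throughout, $q:=\max\{2,p\}$ and $q'=\frac q{q-1}$. We write $v\wedge w$ and $v\vee w$ for the pointwise minimum and maximum, and $B_r(x)$ for open balls. Equalities and inequalities between functions hold almost everywhere. Unless stated otherwise, the constants in $\lesssim$ and $\simeq$ depend only on $p$, $\Omega$ and the numbers $\alpha,\beta$ of Hypothesis \ref{hyp}.

\subsection{Energy and Besov spaces}
Let $\Sigma$ be the disjoint union of $\Rd$ and $\Rd\times\Rd$. Let $\sigma$ be the measure equal to $\kappa\,dx$ on the first part and to $dx\,\nu(dz)$ on the second; the first part is dropped if $\kappa=0$. We let $\gr v$ equal $\nabla v(x)$ on the first part and $\delta_zv(x)$ on the second, so that $[v]=\|\gr v\|_{L^p(\sigma)}$. The energy space
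\[
X:=\{v\in L^p(\Rd):[v]<\infty\},\qquad\|v\|^p:=\|v\|_{L^p}^p+[v]^p,
\]
is a reflexive Banach space. It is closed under $\wedge$ and $\vee$, and translations act on it isometrically. For a measurable set $D$, we let $X(D)$ be the closed subspace of functions that vanish outside $D$.

\begin{lemma}[Poincar\'e inequality]\label{L:poincare}
If $R\ge1$ and $\diam D<R$, then $\|v\|_{L^p}\le2R\,[v]$ for all $v\in X(D)$.
\end{lemma}
\begin{proof}
Given $z\ne0$, let $n=\lceil R/|z|\rceil\le2R/\min\{1,|z|\}$. For $x\in D$ we have $v(x)=-\sum_{i=0}^{n-1}\delta_zv(x+iz)$. Hence $\min\{1,|z|\}\|v\|_{L^p}\le2R\|\delta_zv\|_{L^p}$. If $\kappa>0$, then also $\|v\|_{L^p}\le2R\|\nabla v\|_{L^p}$. Take $p$-th powers, integrate and use \eqref{eq:levy}.
\end{proof}

We denote by $\|\cdot\|_*$ the norm of the dual space $X^*$. We say that $f\ge0$ if $\langle f,v\rangle\ge0$ for all nonnegative $v\in X$. With $\langle f_h,v\rangle:=\langle f,v_{-h}\rangle$ and $\varpi_f(t):=\sup_{|h|\le t}\|f_h-f\|_*$, we define the spaces $\calB^\theta_1$ and $\calB^\theta_\infty$, for $\theta\in(0,1)$, by the norms
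\[
\|f\|_{\calB^\theta_1}:=\|f\|_*+\int_0^1\frac{\varpi_f(t)}{t^{\theta}}\,\frac{dt}t,\qquad
\|f\|_{\calB^\theta_\infty}:=\|f\|_*+\sup_{0<t\le1}\frac{\varpi_f(t)}{t^\theta}.
\]
Since $\|f\|_*\le\|f\|_{L^{p'}}$, the usual Besov space $B^\theta_{p',r}(\Rd)$ embeds in $\calB^\theta_r$, uniformly in $\kappa$ and $\nu$. The next lemma follows the proof of Marchaud's inequality \cite[Chapter 2]{DL}. It matters that it involves only steps parallel to $h$ and at least as long.

\begin{lemma}[translation of the linear term]\label{L:linear}
Let $\beta\in(0,1]$, $f\in\calB_1^{\beta/q'}$ and $0<|h|\le1$. If $v\in X$ satisfies $\|\delta_{th}v\|\le N|th|^{\beta/q}$ for all $t\ge1$, then
\[
|\langle f,\delta_{\pm h}v\rangle|\lesssim|h|^\beta\big(\|f\|_*\|v\|+N\|f\|_{\calB_1^{\beta/q'}}\big).
\]
\end{lemma}
\begin{proof}
The hypothesis is the same for $h$ and $-h$. The identity $2\delta_k=\delta_{2k}-\delta_k\delta_k$ gives
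\[
|\langle f,\delta_kv\rangle|\le\tfrac12|\langle f,\delta_{2k}v\rangle|+\tfrac12\varpi_f(|k|)\,\|\delta_kv\| .
\]
Let $t_i=2^i|h|$, and choose $n\ge0$ with $\frac12<t_n\le1$. Iterating, we find
\[
|\langle f,\delta_hv\rangle|\le4|h|\,\|f\|_*\|v\|+N\sum_{i=0}^{n-1}2^{-i}t_i^{\beta/q}\varpi_f(t_i).
\]
Since $2^{-i}\le(|h|/t_i)^\beta$, the sum is at most $|h|^\beta\sum_{i<n}t_i^{-\beta/q'}\varpi_f(t_i)$. This is $\lesssim|h|^\beta\|f\|_{\calB_1^{\beta/q'}}$, because $\varpi_f$ is nondecreasing.
\end{proof}

\subsection{Lipschitz domains}
We use only the following property of $\Omega$, which we assume from now on.

\begin{definition}[exterior cone property]\label{D:cone}
A nonempty bounded open set $\Omega$ has the exterior cone property if there are $\lambda\in(0,1]$ and vectors $e_1,\dots,e_J$, with $0<|e_j|\le1$, such that each $x\in\Omega^c$ satisfies, for some $j$,
\begin{equation}\label{eq:cone}
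x+te_j+\lambda t\,\overline{B_1(0)}\subset\Omega^c\qquad\forall\,t\in[0,1].
\end{equation}
\end{definition}

Bounded Lipschitz domains have this property: take for $e_j$ short outward vertical vectors of finitely many charts. It is inherited by finite intersections, and it allows outward cusps. We denote the inner and outer parallel sets by
\[
\Omega_\eta:=\{x:\dist(x,\Omega^c)>\eta\},\qquad\Omega^\eta:=\{x:\dist(x,\Omega)<\eta\}.
\]
Note that $\Omega_\eta\subset\Omega-h\subset\Omega^\eta$ if $|h|\le\eta$.

Fix $0<\eta\le\lambda/4$ and put $\tau:=2\eta/\lambda\le\frac12$. Let $C_j$ be the closed set of all $x$ that satisfy \eqref{eq:cone}, and let $A_j:=C_j+\overline{B_\eta(0)}$. For $0\le a\le b\le1$ we define the open sets
\begin{equation}\label{eq:Dab}
D^j_{a,b}:=\Rd\setminus\big(A_j+[a,b]e_j\big).
\end{equation}

\begin{lemma}[auxiliary domains]\label{L:geometry}
All the sets $D^j_{a,b}$ are contained in $\Omega^3$, and
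\[
\bigcap_{j=1}^JD^j_{0,1}\subset\Omega_\eta,\qquad\Omega^\eta\subset\bigcap_{j=1}^JD^j_{\tau,1}.
\]
\end{lemma}
\begin{proof}
If $\dist(x,\Omega)\ge3$, then $\dist(x-ae_j,\Omega)\ge2$, and so $x-ae_j\in C_j$. This proves the first claim. The second follows from $\bigcup_jA_j=\Omega^c+\overline{B_\eta(0)}=(\Omega_\eta)^c$. For the third, let $y=x+k+te_j$ with $x\in C_j$, $|k|\le\eta$ and $t\in[\tau,1]$. Then $B_\eta(y)\subset B_{\lambda t}(x+te_j)\subset\Omega^c$, and so $y\notin\Omega^\eta$.
\end{proof}

\subsection{Assumptions on the energy}
Given $f\in X^*$, we consider
\begin{equation}\label{eq:energy}
\begin{gathered}
\calE(v):=\kappa\int_\Rd F(x,\nabla v)\,dx+\iint_{\Rd\times\Rd}G\big(x,z,\delta_zv(x)\big)\,dx\,\nu(dz),\\
\calF(v):=\calE(v)-\langle f,v\rangle ,
\end{gathered}
\end{equation}
where $F$ and $G$ are Borel functions, convex in their last variable.

\begin{hypothesis}\label{hyp}
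There are $\alpha,\beta\in(0,1]$ such that the function $H(x,\xi)=F(x,\xi)$ and the functions $H(x,\xi)=G(x,z,\xi)$, $z\in\Rd$, satisfy the following conditions.

\smallskip\noindent{\bf 1. $p$-growth.} $0\le H(x,\xi)\le\alpha^{-1}|\xi|^p$.

\smallskip\noindent{\bf 2. Convexity.} $H(x,\xi)+H(x,\xi')-2H\big(x,\frac{\xi+\xi'}2\big)\ge\alpha|\xi-\xi'|^q(|\xi|+|\xi'|)^{p-q}$.

\smallskip\noindent{\bf 3. Space continuity.} $|H(x+h,\xi)-H(x,\xi)|\le\alpha^{-1}|h|^\beta|\xi|^p$.
\end{hypothesis}

In the jump $z$ we require only measurability. We measure distances by the convexity gap
\[
\Gamma(v,w):=\calE(v)+\calE(w)-2\,\calE\Big(\frac{v+w}2\Big)=\calF(v)+\calF(w)-2\,\calF\Big(\frac{v+w}2\Big).
\]
Hypothesis \ref{hyp}, with H\"older's inequality if $p<2$, gives $\calE(v)\ge\alpha[v]^p$ and
\begin{align}
\Gamma(v,w)&\ge\alpha[v-w]^q\,([v]+[w])^{p-q},\label{eq:convex}\\
|\calE(v_h)-\calE(v)|&\le\alpha^{-1}|h|^\beta[v]^p.\label{eq:shiftE}
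\end{align}
For every bounded measurable set $D$, the direct method yields a unique minimizer $u_D$ of $\calF$ in $X(D)$. The same holds in the two cones $\{v\in X(D):\pm v\ge0\}$. We write $u:=u_\Omega$. By Lemma \ref{L:poincare} (Poincar\'e inequality),
\begin{equation}\label{eq:stability}
v\in X(\Omega^3),\quad\calF(v)\le0\qquad\Longrightarrow\qquad\|v\|\lesssim\|f\|_*^{\frac1{p-1}},\quad|\calF(v)|\lesssim\|f\|_*^{p'}.
\end{equation}

\begin{remark}[submodularity]\label{R:sub}
We have the well-known inequality
\begin{equation}\label{eq:submodular}
\calF(v\wedge w)+\calF(v\vee w)\le\calF(v)+\calF(w).
\end{equation}
For the linear and local terms it is an equality. The same is true for the nonlocal integrand, unless $v-w$ has opposite signs at $x$ and $x+z$. In that case $\delta_z(v\wedge w)$ and $\delta_z(v\vee w)$ lie between $\delta_zv$ and $\delta_zw$ and have the same sum, so the convexity of $G$ applies. Hypothesis \ref{hyp} plays no role here.
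\end{remark}

\begin{remark}[fractional-order operators]\label{R:BLN}
Let $G_0(x,y,\rho)$ satisfy \cite[Hypothesis 2.1]{BLN}. Up to normalization, the energy of that paper is \eqref{eq:energy} with $\kappa=0$, $\nu=|z|^{-d-sp}dz$ and $G(x,z,\xi)=|z|^{sp}G_0(x,x+z,-\xi/|z|^s)$. Hypothesis \ref{hyp} holds with the same $\beta$; condition 2 follows by integrating the monotonicity assumed there. Our condition 3 concerns only simultaneous shifts of $x$ and $y$.
\end{remark}

\noindent{\bf The model energy.}
Let $S(\xi):=|\xi|^{p-2}\xi$, $V(\xi):=|\xi|^{(p-2)/2}\xi$ and $Q(\xi,\zeta):=(|\xi|+|\zeta|)^{p-2}|\zeta|^2$. The function $Q$ is increasing in $|\zeta|$. We use the standard equivalences (see \cite{DE})
\begin{equation}\label{eq:Q}
Q(\xi,\zeta)\simeq\big(S(\xi)-S(\xi-\zeta)\big)\cdot\zeta\simeq|V(\xi)-V(\xi-\zeta)|^2,
\end{equation}
whose constants depend only on $p$. Integrating them along segments shows that \eqref{eq:model} satisfies Hypothesis \ref{hyp} with $\beta=1$, and that
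\begin{equation}\label{eq:GammaQ}
\Gamma(v,w)\simeq\int_\Sigma Q\big(\gr v,\gr(v-w)\big)\,d\sigma .
\end{equation}
Set $\langle\calA v,\psi\rangle:=\int_\Sigma S(\gr v)\cdot\gr\psi\,d\sigma$. The Euler--Lagrange equation and \eqref{eq:Q} give, for all $\psi\in X(D)$,
\begin{equation}\label{eq:EL}
\langle\calA u_D,\psi\rangle=\langle f,\psi\rangle,\qquad\calF(u_D-\psi)-\calF(u_D)\simeq\int_\Sigma Q(\gr u_D,\gr\psi)\,d\sigma .
\end{equation}
In particular, $[u_D]^p=\langle f,u_D\rangle=-p'\calF(u_D)$.

\section{Regularity}\label{S:regularity}
The functions $u$ and $u_h$ are both admissible in $\Omega^{|h|}$. If the minimal energy there is close to the one in $\Omega$, then both are almost minimizers, and convexity forces them to be close. We therefore begin with the dependence of the minimal energy on the domain.

\subsection{Regularity of the minimal energy}\label{S:minimal}
In this subsection, $\calF$ is any functional with values in $(-\infty,\infty]$, defined on the measurable functions that vanish outside $\Omega^3$. We assume only \eqref{eq:submodular} and
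\[
\Theta:=\calF(0)-\inf\calF<\infty .
\]
The functional \eqref{eq:energy} is of this type once extended by $+\infty$ outside $X$. For measurable $D\subset\Omega^3$ we set
\begin{align*}
m(D)&:=\inf\{\calF(v):v=0\text{ outside }D\},\\
m^\pm(D)&:=\inf\{\calF(v):v=0\text{ outside }D,\ \pm v\ge0\}.
\end{align*}
These set functions are nonincreasing and take values in an interval of length $\Theta$. If $v,w\ge0$ vanish outside $D$ and $D'$ respectively, then $v\wedge w$ vanishes outside $D\cap D'$ and $v\vee w$ vanishes outside $D\cup D'$. For nonpositive functions the roles are exchanged. Hence \eqref{eq:submodular} yields
\begin{equation}\label{eq:m-sub}
m^\pm(D\cap D')+m^\pm(D\cup D')\le m^\pm(D)+m^\pm(D').
\end{equation}
The next lemma takes the place of a partition of unity.

\begin{lemma}[localization]\label{L:local}
For $0<\eta\le\lambda/4$ and the sets \eqref{eq:Dab},
\[
m(\Omega_\eta)-m(\Omega^\eta)\le\sum_{j=1}^J\sum_\pm\big(m^\pm(D^j_{0,1})-m^\pm(D^j_{\tau,1})\big).
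\]
\end{lemma}
\begin{proof}
1. {\it Separation of signs}. We claim that, for $D\subset D'$,
\begin{equation}\label{eq:signs}
m(D)-m(D')\le\sum_\pm\big(m^\pm(D)-m^\pm(D')\big).
\end{equation}
Let $v$ vanish outside $D'$, and let $\overline v\ge0\ge\underline v$ vanish outside $D$, all three with finite energy. Put $w=v\wedge\overline v$. The functions $v\vee\overline v\ge0$ and $w\wedge\underline v\le0$ vanish outside $D'$, so \eqref{eq:submodular} gives
\[
\calF(w)\le\calF(v)+\calF(\overline v)-m^+(D'),\qquad\calF(w\vee\underline v)\le\calF(w)+\calF(\underline v)-m^-(D').
\]
Since $\underline v\le w\vee\underline v\le\overline v$, we have $m(D)\le\calF(w\vee\underline v)$. Taking the infimum over $v$, $\overline v$ and $\underline v$ proves \eqref{eq:signs}.

\smallskip\noindent
2. {\it Intersections}. Let $D\subset D'$ and let $E$ be measurable. The sets $E\cap D'$ and $D$ have intersection $E\cap D$, and their union lies in $D'$. By \eqref{eq:m-sub},
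\begin{equation}\label{eq:increments}
m^\pm(E\cap D)-m^\pm(E\cap D')\le m^\pm(D)-m^\pm(D').
\end{equation}
We pass from $\bigcap_jD^j_{0,1}$ to $\bigcap_jD^j_{\tau,1}$ by enlarging one set at a time, and apply \eqref{eq:increments} at each step. The assertion then follows from \eqref{eq:signs} and Lemma \ref{L:geometry} (auxiliary domains).
\end{proof}

We now fix $j$ and a sign, and abbreviate $e=e_j$, $D_{a,b}=D^j_{a,b}$ and $\phi(a,b)=m^\pm(D_{a,b})$.

\begin{lemma}[sliding]\label{L:slide}
Let $0\le a<b\le1$, $\ell=b-a$ and $0<t\le\ell/2$. Then
\[
\phi(a,b)-\phi(a+t,b)\le\frac{4t}\ell\,\Theta+\sup_{a+t+\ell/2\le c\le b}\big(\phi(a,c-t)-\phi(a+t,c)\big).
\]
\end{lemma}
\begin{proof}
Denote the supremum by $\gamma$. For $c$ in the stated range we have $D_{a,c}\cap D_{a+t,b}=D_{a,b}$ and $D_{a,c}\cup D_{a+t,b}\subset D_{a+t,c}$. Thus \eqref{eq:m-sub} gives
\[
\phi(a,b)-\phi(a+t,b)\le\phi(a,c)-\phi(a+t,c)\le\phi(a,c)-\phi(a,c-t)+\gamma .
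\]
Let $n=\lfloor\ell/(2t)\rfloor\ge\ell/(4t)$, and average over $c=b-it$ for $0\le i<n$. The differences on the right telescope to $\phi(a,b)-\phi(a,b-nt)\le\Theta$.
\end{proof}

The supremum in Lemma \ref{L:slide} compares two rigid translates of one set:
\begin{equation}\label{eq:translate}
v=0\text{ outside }D_{a+t,c}\quad\Longrightarrow\quad v_{te}=0\text{ outside }D_{a,c-t}.
\end{equation}
It vanishes if $\calF$ is translation invariant. In general it reflects only the dependence of the coefficients and the data on $x$.

\subsection{Regularity of solutions}

\begin{theorem}[Besov regularity for arbitrary kernels]\label{T:main}
Let $\Omega$ have the exterior cone property, let $\kappa,\nu$ satisfy \eqref{eq:levy}, and assume Hypothesis \ref{hyp}. If $f\in\calB_1^{\beta/q'}$, then for $0<\eta\le\lambda/4$ and $|h|\le\eta$,
\begin{equation}\label{eq:main-energy}
m(\Omega_\eta)-m(\Omega^\eta)+\Gamma(u,u_h)\lesssim\eta^\beta\,\|f\|_*^{p'-q'}\|f\|_{\calB_1^{\beta/q'}}^{q'}.
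\end{equation}
Moreover, for all $h\in\Rd$,
\begin{equation}\label{eq:main}
\|u_h-u\|\lesssim|h|^{\beta/q}\,\|f\|_*^{\frac1{p-1}-\frac1{q-1}}\|f\|_{\calB_1^{\beta/q'}}^{\frac1{q-1}}.
\end{equation}
\end{theorem}
\begin{proof}
1. {\it Normalization}. We may assume $f\ne0$. Replacing $\calF(v)$ by $c^{-p}\calF(cv)$, with $c>0$, preserves Hypothesis \ref{hyp} and multiplies $f$ by $c^{1-p}$. Both estimates are invariant under this scaling, so we assume $\|f\|_*=1$ and set $\Phi:=\|f\|_{\calB_1^{\beta/q'}}\ge1$. By \eqref{eq:stability}, $\Theta\lesssim1$ and all the minimizers below have norm $\lesssim1$. By \eqref{eq:convex} and Lemma \ref{L:poincare} (Poincar\'e inequality),
\begin{equation}\label{eq:coercive}
\|v-w\|^q\lesssim\Gamma(v,w)\qquad\text{if }v,w\in X(\Omega^3)\text{ and }\|v\|,\|w\|\lesssim1 .
\end{equation}

\smallskip\noindent
2. {\it The auxiliary problems}. Fix $\eta$, $j$ and a sign. Let $v^{a,b}$ be the minimizer that realizes $\phi(a,b)$, and define
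\[
N:=\sup\Big\{\Big(\frac{b-a}t\Big)^{\beta/q}\|\delta_{te}v^{a,b}\|:\ 0\le a<b\le1,\ t\ge\tau\Big\}.
\]
This number is finite because $\tau>0$. We shall bound it independently of $\tau$.

Let $\ell=b-a$ and $\tau\le t\le\ell/2$. Consider any $w=v^{a',b'}$ with $b'-a'\ge\ell/2$. Lemma \ref{L:linear} (translation of the linear term) applies to $w$ with $h=te$ and the constant $N(2/(\ell|e|))^{\beta/q}$. Together with \eqref{eq:shiftE} and $\ell,|e|\le1$, it gives
\begin{equation}\label{eq:shiftF}
|\calF(w_{\pm te})-\calF(w)|\lesssim t^\beta\big(1+\Phi N\ell^{-\beta/q}\big)\le(t/\ell)^\beta(1+\Phi N).
\end{equation}
By \eqref{eq:translate}, the choice $w=v^{a+t,c}$ bounds the supremum in Lemma \ref{L:slide} (sliding). Hence
\begin{equation}\label{eq:phi}
\phi(a,b)-\phi(a+t,b)\lesssim(t/\ell)^\beta(1+\Phi N).
\end{equation}

Now take $w=v^{a,b}$. Both $w$ and $w_{-te}$ have the prescribed sign and vanish outside $D_{a+t,b}$. So does their mean, and therefore
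\[
\Gamma(w,w_{-te})\le\calF(w_{-te})-\calF(w)+2\big(\phi(a,b)-\phi(a+t,b)\big).
\]
From \eqref{eq:coercive}, \eqref{eq:shiftF} and \eqref{eq:phi} we obtain
\[
(\ell/t)^\beta\,\|\delta_{te}v^{a,b}\|^q\lesssim1+\Phi N .
\]
For $t>\ell/2$ this bound is trivial. Thus $N^q\lesssim1+\Phi N$, and Young's inequality yields $N\lesssim\Phi^{1/(q-1)}$. We insert this in \eqref{eq:phi} with $a=0$, $b=1$ and $t=\tau$. Lemma \ref{L:local} (localization) then gives
\begin{equation}\label{eq:m-lip}
m(\Omega_\eta)-m(\Omega^\eta)\lesssim\eta^\beta\Phi^{q'}.
\end{equation}

\smallskip\noindent
3. {\it The solution}. For $\eps>0$, let $N_\eps:=\sup_{|h|\ge\eps}|h|^{-\beta/q}\|\delta_hu\|<\infty$. Let $\eps\le|h|\le\lambda/4$. Since $\frac12(u+u_h)\in X(\Omega^{|h|})$, we have
\[
\Gamma(u,u_h)\le\calF(u_h)-\calF(u)+2\big(m(\Omega)-m(\Omega^{|h|})\big)\lesssim|h|^\beta\big(\Phi N_\eps+\Phi^{q'}\big),
\]
by \eqref{eq:shiftE}, Lemma \ref{L:linear} and \eqref{eq:m-lip}. For $|h|>\lambda/4$ we simply use $\|\delta_hu\|\lesssim1$. By \eqref{eq:coercive}, we get $N_\eps^q\lesssim\Phi N_\eps+\Phi^{q'}$. Hence $N_\eps\lesssim\Phi^{1/(q-1)}$ uniformly in $\eps$, which is \eqref{eq:main}. The last display and \eqref{eq:m-lip} now give \eqref{eq:main-energy}.
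\end{proof}

\subsection{Nested domains and the subquadratic case}
In this subsection and the next, $\calF$ is the model energy \eqref{eq:model}, and $m(D)=\calF(u_D)$ for any bounded measurable set $D$. The following theorem contains \eqref{eq:I6}. It requires no regularity of the sets.

\begin{theorem}[Pythagorean inequality]\label{T:pyth}
Let $p\in(1,\infty)$ and $0\le f\in X^*$, and let $D\subset D'$ be bounded measurable sets. Then $0\le u_D\le u_{D'}$. Moreover, for every $y\in X(D)$ with $0\le y\le u_{D'}$,
\begin{equation}\label{eq:pyth}
[u_{D'}-u_D]^p\lesssim m(D)-m(D')\lesssim[u_{D'}-y]^p ,
\end{equation}
with constants that depend only on $p$.
\end{theorem}
\begin{proof}
We write $v=u_{D'}$.

\smallskip\noindent
1. {\it Consequences of convexity}. Since $\calF(|w|)\le\calF(w)$, uniqueness gives $u_D,v\ge0$. Then $u_D\wedge v\in X(D)$ and $u_D\vee v\in X(D')$. By \eqref{eq:submodular} both are minimizers, so $u_D\le v$. By \eqref{eq:Q} and \eqref{eq:EL},
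\begin{equation}\label{eq:gap}
m(D)-m(D')\simeq\int_\Sigma Q\big(\gr v,\gr(v-u_D)\big)\,d\sigma\simeq\langle\calA v-\calA u_D,v-u_D\rangle ,
\end{equation}
and
\begin{equation}\label{eq:competitor}
m(D)-m(D')\lesssim\int_\Sigma Q(\gr v,\gr\psi)\,d\sigma\qquad\text{whenever }v-\psi\in X(D).
\end{equation}
We have $Q(\xi,\zeta)\ge|\zeta|^p$ if $p\ge2$, and $Q(\xi,\zeta)\le|\zeta|^p$ if $p\le2$. It therefore remains to prove the first inequality in \eqref{eq:pyth} for $p<2$ and the second one for $p>2$.

\smallskip\noindent
2. {\it A chain rule}. Let $\eps\in[0,1)$, and let $w\in X$ satisfy $\eps v\le w\le v$. Put $\xi=\gr v$ and $\zeta=\gr w$. For $t\in(0,1)$ we define $\omega_t\colon\Sigma\to[\eps,1]$ on the two parts of $\Sigma$ by
\[
\omega_t(x):=\frac{w(x)}{v(x)},\qquad\omega_t(x,z):=\frac{(1-t)w(x)+tw(x+z)}{(1-t)v(x)+tv(x+z)}.
\]
Where the denominator vanishes we have $\xi=\zeta=0$ a.e., and we set $\omega_t=1$.

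Let $r>0$, with $r\ge1$ if $\eps=0$. Define $\psi_r:=v^{1-r}w^r$, with $\psi_r=0$ where $v=0$. The map $(a,b)\mapsto a^{1-r}b^r$ is Lipschitz on the convex cone $\{\eps a\le b\le a\}$, and it is $C^1$ away from the vertex. Hence $\psi_r\in X(D')$, $0\le\psi_r\le v$, and
\begin{equation}\label{eq:chain}
\gr\psi_r=\int_0^1\big(r\,\omega_t^{r-1}\zeta+(1-r)\,\omega_t^r\,\xi\big)\,dt\qquad\sigma\text{-a.e.}
\end{equation}
This is the chain rule on the local part, and the fundamental theorem of calculus along a segment on the nonlocal part. The functions $\omega_t$ do not depend on $r$. Since $f\ge0$, we also have
\begin{equation}\label{eq:picone}
\langle\calA v,\psi_p\rangle=\langle f,\psi_p\rangle\ge0 .
\end{equation}

\smallskip\noindent
3. {\it A pointwise inequality for $p<2$}. Let $\xi,\zeta$ be vectors and $\omega\in(0,1]$. Set $\Delta:=S(\xi)-S(\xi-\zeta)$ and $c_p:=(2-p)(p-1)/p>0$. We claim that
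\begin{multline}\label{eq:pointwise}
\Delta\cdot\big((p-1)\omega^{p-2}\zeta+(2-p)\omega^{p-1}\xi\big)\\
-c_p\,S(\xi)\cdot\big(p\,\omega^{p-1}\zeta-(p-1)\omega^p\xi\big)\gtrsim|\zeta|^p .
\end{multline}
With $\xi'=\xi-\zeta$, Young's inequality gives
\[
\Delta\cdot\xi-(p-1)S(\xi')\cdot\zeta=|\xi|^p-p\,S(\xi')\cdot\xi+(p-1)|\xi'|^p\ge0 .
\]
That is, $\Delta\cdot\xi\ge(p-1)\big(S(\xi)\cdot\zeta-\Delta\cdot\zeta\big)$. When we insert this in \eqref{eq:pointwise}, the terms with $S(\xi)\cdot\zeta$ cancel by the choice of $c_p$. Since $\Delta\cdot\zeta\ge0$ and $1-(2-p)\omega\ge p-1$, the left-hand side of \eqref{eq:pointwise} is at least
\[
(p-1)^2\omega^{p-2}\Delta\cdot\zeta+c_p(p-1)\,\omega^p|\xi|^p\simeq\big(\omega|\xi|+\omega|\zeta|\big)^{p-2}|\zeta|^2+\omega^p|\xi|^p .
\]
If $|\zeta|\le\omega|\xi|$, the second term is at least $|\zeta|^p$. Otherwise the first one is at least $2^{p-2}|\zeta|^p$. This proves the claim.

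\smallskip\noindent
4. {\it The first inequality for $p<2$}. Let $\eps\in(0,1)$, $u^\eps:=(1-\eps)u_D$ and $w:=v-u^\eps$, so that $\eps v\le w\le v$. We apply \eqref{eq:pointwise} with $\omega=\omega_t$, and integrate over $t$ and $\Sigma$. By \eqref{eq:chain} with $r=p-1$ and $r=p$, and by \eqref{eq:picone},
\[
[w]^p\lesssim\langle\calA v-\calA u^\eps,\psi_{p-1}\rangle-c_p\langle\calA v,\psi_p\rangle\le\langle\calA v-\calA u^\eps,\psi_{p-1}\rangle .
\]
Outside $D$ we have $w=v=\psi_{p-1}$. Hence $\psi_{p-1}-w\in X(D)$ is a test function for both equations, and $0\le\psi_{p-1}-w\le v$. Since $\calA u^\eps=(1-\eps)^{p-1}\calA u_D$, it follows that
\[
[w]^p\lesssim\langle\calA v-\calA u^\eps,w\rangle+\big(1-(1-\eps)^{p-1}\big)\langle f,v\rangle .
\]
We let $\eps\to0$ and use \eqref{eq:gap}.

\smallskip\noindent
5. {\it The second inequality for $p>2$}. Take $\eps=0$ and $w:=v-y$ in Step 2. Let $I:=\int_\Sigma\int_0^1\omega_t^p|\xi|^p\,dt\,d\sigma<\infty$. By \eqref{eq:chain}, \eqref{eq:picone} and H\"older's inequality, $(p-1)I\le p\,I^{1/p'}[w]$. Thus $I\lesssim[w]^p$.

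Since $w=v$ outside $D$, we may use $\psi=\psi_{p/2}$ in \eqref{eq:competitor}. By \eqref{eq:chain}, $|\gr\psi|\lesssim\int_0^1\omega_t^{p/2-1}(|\zeta|+\omega_t|\xi|)\,dt$. Jensen's inequality then gives
\[
Q(\xi,\gr\psi)\lesssim|\xi|^{p-2}|\gr\psi|^2+|\gr\psi|^p\lesssim\int_0^1\big(|\zeta|+\omega_t|\xi|\big)^p\,dt .
\]
Therefore $m(D)-m(D')\lesssim[w]^p+I\lesssim[w]^p$.
\end{proof}

Theorem \ref{T:pyth} converts the energy estimate \eqref{eq:main-energy} into a norm estimate with the power $p$, where uniform convexity gives only the power $2$.

\begin{theorem}[optimal regularity for $p<2$]\label{T:sub}
Let $\Omega$ have the exterior cone property, let $\kappa,\nu$ satisfy \eqref{eq:levy}, and let $p\in(1,2)$. If $0\le f\in\calB^{1/p}_\infty$, then the minimizer of \eqref{eq:model} satisfies
\[
\|u_h-u\|\lesssim|h|^{1/p}\,\|f\|_{\calB^{1/p}_\infty}^{\frac1{p-1}}\qquad\forall\,h\in\Rd .
\]
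\end{theorem}
\begin{proof}
By homogeneity we assume $\|f\|_*=1$, and we set $\Phi:=\|f\|_{\calB^{1/p}_\infty}\ge1$. Since $\frac1p>\frac12$, we have $\|f\|_{\calB^{1/2}_1}\lesssim\Phi$. Let $0<\eta\le\lambda/4$, and let $D$ be measurable with $\Omega_\eta\subset D\subset\Omega^\eta$. We apply Theorem \ref{T:pyth} (Pythagorean inequality) to the pairs $D\subset\Omega^\eta$ and $\Omega\subset\Omega^\eta$. With Lemma \ref{L:poincare} and \eqref{eq:main-energy}, this gives
\begin{equation}\label{eq:D-sub}
\|u_D-u\|^p\lesssim m(\Omega_\eta)-m(\Omega^\eta)\lesssim\eta\,\Phi^2 .
\end{equation}

For $|h|>\lambda/4$ the assertion follows from \eqref{eq:stability}. Otherwise, take $\eta=|h|$ and $D=\Omega-h$. The functions $u_D$ and $u_h$ solve the Dirichlet problem in $D$ with data $f$ and $f_h$, respectively, and both have norm $\lesssim1$. We test both equations with their difference. By \eqref{eq:Q}, \eqref{eq:GammaQ} and \eqref{eq:coercive},
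\[
\|u_h-u_D\|^2\lesssim\langle f_h-f,u_h-u_D\rangle\le\Phi\,|h|^{1/p}\|u_h-u_D\| .
\]
Hence $\|u_h-u\|\lesssim|h|^{1/p}(\Phi+\Phi^{2/p})$. To conclude, note that $1\le\frac2p\le\frac1{p-1}$.
\end{proof}

\subsection{Optimality}
For the fractional $p$-Laplacian, optimality can be read off the boundary profile $x_+^s$. No such formula exists for a general measure, but submodularity again provides the answer. By $f=1$ we mean a nonnegative function in $C_c^\infty(\Rd)$ that equals $1$ on a large ball, fixed in terms of $\Omega$, containing all the sets below.

\begin{theorem}[exact regularity]\label{T:exact}
Let $\Omega$ have the exterior cone property, let $\kappa,\nu$ satisfy \eqref{eq:levy}, and let $p\in(1,\infty)$. Let $u$ minimize \eqref{eq:model} with $f=1$. Then $[u]\simeq1$ and, for $|h|\le\min\{\lambda/4,\diam\Omega\}$,
\[
[u_h-u]^p\simeq\Gamma(u,u_h)\simeq|h|,\qquad\|u_h-u\|_{L^1}\lesssim|h| .
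\]
In particular, $u\in BV(\Rd)$.
\end{theorem}
\begin{proof}
1. {\it Upper bounds}. Fix $\psi\in C_c^\infty(\Omega)$ with $\int\psi=1$. By \eqref{eq:levy}, $[\psi]\lesssim1$. Thus $1=\langle\calA u,\psi\rangle\lesssim[u]^{p-1}$, and \eqref{eq:stability} gives $[u]\simeq1$. The upper bounds for $[u_h-u]^p$ and $\Gamma(u,u_h)$ are contained in Theorems \ref{T:main} and \ref{T:sub}. By Theorem \ref{T:pyth}, the minimizer $v$ in $\Omega^{|h|}$ lies above $u$ and $u_h$. Hence
\[
\|u_h-u\|_{L^1}\le2\int_\Rd(v-u)=2p'\big(m(\Omega)-m(\Omega^{|h|})\big)\lesssim|h| .
\]

\smallskip\noindent
2. {\it Lower bounds}. Let $h\ne0$ and $E_k:=\bigcap_{i=0}^k(\Omega-ih)$. Here $m=m^+$, the inequalities \eqref{eq:m-sub} and \eqref{eq:increments} hold for all bounded sets, and $m$ is translation invariant on the sets involved. We apply \eqref{eq:increments} with $E=E_k$, $D=E_1-kh$ and $D'=\Omega-kh$, and get
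\[
m(E_{k+1})-m(E_k)\le m(E_1)-m(\Omega).
\]
The set $E_n$ is empty for $n=\lceil\diam\Omega/|h|\rceil$. Summing over $k<n$, we find
\begin{equation}\label{eq:lower}
m(E_1)-m(\Omega)\ge-\frac{m(\Omega)}n\ge\frac{|h|\,[u]^p}{2p'\diam\Omega}.
\end{equation}
The function $y=u\wedge u_h$ belongs to $X(E_1)$ and satisfies $0\le y\le u$. Since $u-y$ is the positive part of $u-u_h$, we have $|\gr(u-y)|\le|\gr(u-u_h)|$. Thus \eqref{eq:pyth} gives $m(E_1)-m(\Omega)\lesssim[u-u_h]^p$. Likewise, \eqref{eq:competitor} and \eqref{eq:GammaQ} give $m(E_1)-m(\Omega)\lesssim\Gamma(u,u_h)$.
\end{proof}

Step 2 does not use the cone property. Hence the exponent $1/p$ cannot be exceeded in any bounded open set.

\subsection{Operators with finite horizon}
To state our results in the classical Besov scale, we need only a lower bound for $\nu$ near the origin.

\begin{corollary}[rough kernels of order $s$]\label{C:besov}
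Let $s\in(0,1)$, and assume that $\nu\ge c_0|z|^{-d-sp}dz$ on $B_{r_0}(0)$ for some $c_0,r_0>0$. Under Hypothesis \ref{hyp},
\[
f\in B^{-s+\beta/q'}_{p',1}(\Rd)\quad\Longrightarrow\quad u\in B^{s+\beta/q}_{p,\infty}(\Rd).
\]
For the model energy and $p<2$,
\[
0\le f\in B^{-s+1/p}_{p',\infty}(\Rd)\quad\Longrightarrow\quad u\in B^{s+1/p}_{p,\infty}(\Rd).
\]
In both cases the norm of $u$ is bounded by a constant times the norm of $f$ raised to the power $\frac1{p-1}$. The constant also depends on $s,c_0,r_0$.
\end{corollary}
\begin{proof}
Jumps longer than $r_0$ contribute at most $C\|v\|_{L^p}$ to the Gagliardo seminorm, so $X\subset W^s_p(\Rd)$. By duality, $\varpi_f(t)$ is bounded by a constant times the $K$-functional $K(t,f)$ of the pair $(W^{-s}_{p'},W^{1-s}_{p'})$. Real interpolation \cite{Triebel} gives $\|f\|_{\calB^\theta_r}\le C\|f\|_{B^{-s+\theta}_{p',r}}$ for $r\in\{1,\infty\}$. On the other hand,
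\[
\|\delta_h\delta_hu\|_{L^p}\le C|h|^s\|\delta_hu\|_{W^s_p}\le C|h|^s\|\delta_hu\| .
\]
Second differences characterize $B^t_{p,\infty}$ for $0<t<2$, so the claims follow from Theorems \ref{T:main} and \ref{T:sub}.
\end{proof}

\begin{remark}[measurable cutoffs]
The operators of \cite[\S3.3]{BLN} correspond to $\nu=\psi(|z|/\delta)|z|^{-d-sp}dz$, where $\psi\ge0$ is bounded and $\psi\ge\psi_0>0$ near the origin. Corollary \ref{C:besov} applies to them with $\beta=1$, for every measurable $\psi$ and every $p$. Thus the local H\"older continuity of $\psi$ is not needed, and neither is linearity. Nor is there any loss of regularity when $\psi$ is merely H\"older continuous.
\end{remark}

\subsection{Energies without growth conditions}
We now drop \eqref{eq:levy} and Hypothesis \ref{hyp}, and allow nonzero exterior data. Let $\nu$ be any $\sigma$-finite Borel measure, and let
\[
\calE(v):=\int_\Rd F(\nabla v)\,dx+\iint_{\Rd\times\Rd}G\big(z,\delta_zv(x)\big)\,dx\,\nu(dz)\in[0,\infty].
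\]
Here $G$ is a Borel function, and $F$ and $G(z,\cdot)$ are nonnegative convex functions that vanish at the origin. The first term is omitted if $F\equiv0$; otherwise it is $+\infty$ for $v\notin W^{1,1}_{\rm loc}(\Rd)$.

Let $f\colon\Rd\to\R$ be bounded and Lipschitz with constant $L$, and let $g\in L^1(\Rd)$. We measure the data by
\begin{align*}
M&:=\sup\big\{\calE\big(g+\theta\,|h|^{-1}\delta_hg\big):\ 0<|h|\le1,\ |\theta|\le1\big\},\\
T&:=\sup\big\{(\|f\|_{L^\infty}+L)\|w\|_{L^1}-\calE(g+w):\ w\in L^1(\Rd),\ w=0\text{ outside }\Omega^3\big\}.
\end{align*}
Note that $M=0$ if $g=0$, and that $T<\infty$ is a coercivity condition, which is void if $f=0$.

\begin{theorem}[arbitrary convex energies]\label{T:nogrowth}
Let $\Omega$ have the exterior cone property, and assume $M,T<\infty$. If $u$ minimizes $\calE(v)-\int fv$ among all $v\in L^1(\Rd)$ with $v=g$ in $\Omega^c$, then
\[
\calE(u)+\calE(u_h)-2\,\calE\Big(\frac{u+u_h}2\Big)\le\frac{56J}\lambda\,(M+T)\,|h|\qquad\text{for }|h|\le\lambda/4 .
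\]
\end{theorem}
\begin{proof}
Set $\calF(w):=\calE(g+w)-\int fw$ for $w\in L^1(\Rd)$, and $\calF(w):=+\infty$ otherwise. By Remark \ref{R:sub} (submodularity), $\calF$ satisfies \eqref{eq:submodular}. The definition of $T$ gives
\begin{equation}\label{eq:T}
L\|w\|_{L^1}\le T+\calF(w)\qquad\text{if }w=0\text{ outside }\Omega^3 .
\end{equation}
Since $\calF(0)\le M$, Subsection \ref{S:minimal} applies with $\Theta\le M+T$. We write $\eps=|h|$ and assume $0<\eps<1$.

\smallskip\noindent
1. {\it Minimal energy}. We have $g_{-h}+(1-\eps)w=(1-\eps)(g+w)+\eps(g+\eps^{-1}\delta_{-h}g)$. Translation invariance and convexity therefore give
\[
\calE\big(g+(1-\eps)w_h\big)\le(1-\eps)\,\calE(g+w)+\eps M .
\]
Moreover, $|\int f\,\delta_hw|\le\eps L\|w\|_{L^1}$. By \eqref{eq:T}, if $w$ vanishes outside $\Omega^3$, then
\[
\calF\big((1-\eps)w_h\big)\le(1-\eps)\calF(w)+\eps M+\eps L\|w\|_{L^1}\le\calF(w)+\eps(M+T).
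\]
In view of \eqref{eq:translate}, the supremum in Lemma \ref{L:slide} (sliding) is at most $t(M+T)$. Hence $\phi(0,1)-\phi(\tau,1)\le5\tau(M+T)$, and Lemma \ref{L:local} (localization) yields
\begin{equation}\label{eq:m-nogrowth}
m(\Omega_\eta)-m(\Omega^\eta)\le\frac{20J}\lambda(M+T)\,\eta\qquad\text{for }0<\eta\le\lambda/4 .
\end{equation}

\smallskip\noindent
2. {\it Convexity gap}. Let $\eps\le\lambda/4$, $w=u-g$ and $\overline w=\frac12(w+w_h)$. Then
\[
g+(1-\eps)\overline w=(1-\eps)\,\frac{u+u_h}2+\eps\Big(g-\frac{1-\eps}{2\eps}\,\delta_hg\Big).
\]
Since $\calE(u_h)=\calE(u)<\infty$, we have $\calE(\frac{u+u_h}2)=\calE(u)-\frac12\Gamma(u,u_h)$. Arguing as in Step 1, we obtain
\[
m(\Omega^\eps)\le\calF\big((1-\eps)\overline w\big)\le m(\Omega)-\frac{1-\eps}2\,\Gamma(u,u_h)+\eps(M+T).
\]
The assertion follows from \eqref{eq:m-nogrowth}, because $\eps\le\frac14$ and $J/\lambda\ge1$.
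\end{proof}

\begin{corollary}[no upper growth condition]\label{C:nogrowth}
Let $\Omega$ be a bounded Lipschitz domain, $g\in C^{1,1}_c(\Rd)$, and let $f$ be bounded and Lipschitz. Let $F\colon\Rd\to[0,\infty)$ be convex, with $F(0)=0$, and assume that it satisfies condition 2 of Hypothesis \ref{hyp}. Then the minimizer of $\int_\Omega(F(\nabla v)-fv)$ in $g+W^{1,p}_0(\Omega)$, extended by $g$, satisfies
\[
V(\nabla u)\in B^{1/2}_{2,\infty}(\Rd),\qquad\nabla u\in L^r(\Omega)\quad\text{for all }r<\frac{pd}{d-1}.
\]
\end{corollary}
\begin{proof}
The functions in the definition of $M$ are uniformly Lipschitz and supported in a fixed compact set, so $M<\infty$. Since $F(\xi)\ge\alpha|\xi|^p$, the Poincar\'e inequality gives $T<\infty$. Because $\Omega$ is Lipschitz, the competitors of finite energy in Theorem \ref{T:nogrowth} belong to $g+W^{1,p}_0(\Omega)$. That theorem, condition 2 and, if $p\le2$, \eqref{eq:Q} give
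\begin{equation}\label{eq:Vbound}
\|\delta_hV(\nabla u)\|_{L^2}^2\le C|h|\quad\text{if }p\le2,\qquad\|\delta_h\nabla u\|_{L^p}^p\le C|h|\quad\text{if }p>2 .
\end{equation}
In either case, the Besov embedding theorem \cite{Triebel} gives the integrability of $\nabla u$.

For $p>2$, the first assertion is to be read with condition 2 in its natural form
\begin{equation}\label{eq:natural}
F(\xi)+F(\xi')-2F\Big(\frac{\xi+\xi'}2\Big)\ge\alpha|V(\xi)-V(\xi')|^2 ,
\end{equation}
under which Theorem \ref{T:nogrowth} gives $\|\delta_hV(\nabla u)\|_{L^2}^2\le C|h|$ directly.
\end{proof}

\begin{remark}[the two convexity conditions]
For $p\le2$, \eqref{eq:natural} is equivalent to condition 2. For $p>2$ it is stronger, and we claim $V(\nabla u)\in B^{1/2}_{2,\infty}$ only under \eqref{eq:natural}; condition 2 alone gives $\nabla u\in B^{1/p}_{p,\infty}$ by \eqref{eq:Vbound}. For every $p$, \eqref{eq:natural} holds whenever $F(\xi)-c|\xi|^p$ is convex for some $c>0$. This is the case described in the introduction.
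\end{remark}

\section{Approximation}\label{S:approx}
We return to the model energy \eqref{eq:model} under the normalization \eqref{eq:levy}. In this section we assume
\begin{equation}\label{eq:data}
\|f\|_{\calB^{1/p'}_1}\le1\ \text{ if }p\ge2,\qquad\quad f\ge0\ \text{ and }\ \|f\|_{\calB^{1/p}_\infty}\le1\ \text{ if }p<2 .
\end{equation}

\subsection{Perturbation of the domain}
Savar\'e and Schimperna \cite{SS} estimated the effect of moving a Lipschitz boundary for linear second-order equations. Our results give the sharp counterpart for all $p$ and all kernels, with no condition on the perturbed set.

\begin{corollary}[domain perturbation]\label{C:domain}
Assume \eqref{eq:data} and let $0<\eta\le\lambda/4$. Every measurable set $D$ with $\Omega_\eta\subset D\subset\Omega^\eta$ satisfies
\[
|m(D)-m(\Omega)|\lesssim\eta,\qquad\|u_D-u\|\lesssim\eta^{1/p}.
\]
Both rates are sharp for every $\kappa$, $\nu$ and $\Omega$.
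\end{corollary}
\begin{proof}
The first bound follows from \eqref{eq:main-energy}. Since $\frac12(u+u_D)\in X(\Omega^\eta)$, we also have $\Gamma(u,u_D)\le2(m(\Omega_\eta)-m(\Omega^\eta))\lesssim\eta$. For $p\ge2$, the second bound follows from \eqref{eq:convex} and Lemma \ref{L:poincare}. For $p<2$ it is \eqref{eq:D-sub}, after rescaling. For sharpness, take $f$ constant and $D=\Omega\cap(\Omega-h)$ with $|h|=\eta$, and use \eqref{eq:lower} and \eqref{eq:pyth}.
\end{proof}

\subsection{Finite element error estimates}
Let $\Omega$ be a Lipschitz polytope, and let $\calT$ be a conforming, shape-regular triangulation of $\Omega$ with mesh size $\eta\le\lambda/4$. Let $\mathbb V\subset X(\Omega)$ consist of the continuous piecewise linear functions that vanish outside $\Omega$, and let $u_\calT$ minimize $\calF$ in $\mathbb V$. Robustness of such methods with respect to the horizon is the subject of \cite{TD}. The next result gives rates that are uniform in the horizon, the order and the profile of the kernel, and it assumes no smoothness of $u$.

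\begin{theorem}[error estimates]\label{T:FE}
Assume \eqref{eq:data}, and let $\nu=K(|z|)\,dz$ with $K$ nonincreasing. Then
\[
\inf_{y\in\mathbb V}\|u-y\|\lesssim\eta^{1/p},\qquad
\|u-u_\calT\|\lesssim\begin{cases}\eta^{1/2}&\text{if }p\le2,\\ \eta^{2/p^2}&\text{if }p\ge2.\end{cases}
\]
The constants depend only on $p$, $\Omega$ and the shape regularity of $\calT$.
\end{theorem}
\begin{proof}
1. {\it The energy at scale $\eta$}. Let $\Lambda:=\kappa\eta^{-p}+\int\min\{1,|z|/\eta\}^p\,\nu(dz)$. We claim that
\begin{equation}\label{eq:scale}
[w]\lesssim\Lambda^{1/p}\big(\|w\|_{L^p}+\eta\|\nabla w\|_{L^p}\big),\qquad\Lambda^{1/p}\sup_{|k|\le\eta}\|\delta_kw\|_{L^p}\lesssim[w].
\end{equation}
The first bound follows from $\|\delta_zw\|_{L^p}\le\min\{2\|w\|_{L^p},|z|\|\nabla w\|_{L^p}\}$.

For the second, note that $\varrho(z):=\|\delta_zw\|_{L^p}$ is subadditive. If $|k|\le r$, we average $\varrho(k)\le\varrho(k/2+z)+\varrho(k/2-z)$ over $|z|<r/2$, and get $|B_r|\,\varrho(k)^p\lesssim\int_{B_r}\varrho^p$. If $|k|\le\eta$, we split $k$ into $\lceil\eta/r\rceil$ equal steps, and deduce
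\[
\varrho(k)^p\int_{B_r}\min\{1,|z|/\eta\}^p\,dz\lesssim\int_{B_r}\varrho(z)^p\,dz\qquad\forall\,r>0,
\]
where $B_r=B_r(0)$. The superlevel sets of $K(|z|)$ are such balls, so we may integrate over the levels. Adding $\kappa\eta^{-p}\varrho(k)^p\le\kappa\|\nabla w\|_{L^p}^p$ proves \eqref{eq:scale}.

\smallskip\noindent
2. {\it Best approximation}. Let $v=u_{\Omega_\eta}$. By Corollary \ref{C:domain} (domain perturbation) and Theorems \ref{T:main} and \ref{T:sub},
\[
\|v-u\|+\sup_{|k|\le\eta}\|\delta_kv\|\lesssim\eta^{1/p}.
\]
Let $\rho_\eta$ be a standard even mollifier supported in $B_{\eta/2}(0)$, and let $\widetilde v=v*\rho_\eta\in C_c^\infty(\Omega)$. Then $\|\widetilde v-u\|\lesssim\eta^{1/p}$. Since $\nabla^2\widetilde v=\frac12\int\nabla^2\rho_\eta(k)(v_k-2v+v_{-k})\,dk$, the second bound in \eqref{eq:scale} gives
\[
\eta^2\|\nabla^2\widetilde v\|_{L^p}\lesssim\sup_{|k|\le\eta}\|\delta_k\delta_kv\|_{L^p}\lesssim\Lambda^{-1/p}\eta^{1/p}.
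\]
The Scott--Zhang interpolant $y\in\mathbb V$ of $\widetilde v$ satisfies \cite{SZ}
\[
\|\widetilde v-y\|_{L^p}+\eta\|\nabla(\widetilde v-y)\|_{L^p}\lesssim\eta^2\|\nabla^2\widetilde v\|_{L^p}.
\]
By the first bound in \eqref{eq:scale} and Lemma \ref{L:poincare}, we conclude that $\|u-y\|\lesssim\eta^{1/p}$.

\smallskip\noindent
3. {\it Discrete solution}. We argue as in \cite{BLN,Chow}. The functions $u$, $u_\calT$ and $y$ have norm $\lesssim1$. Hence \eqref{eq:EL} and H\"older's inequality give
\[
\|u-u_\calT\|^q\lesssim\calF(u_\calT)-\calF(u)\le\calF(y)-\calF(u)\lesssim[u-y]^{\min\{2,p\}},
\]
and the assertion follows from Step 2.
\end{proof}

\begin{remark}[comparison of rates]
For the fractional $p$-Laplacian, \cite[Theorem 4.1]{BLN} gives the rates $p/4$ for $p\le2$ and $2/p^2$ for $p\ge2$, with logarithmic factors. Under \eqref{eq:data}, Theorem \ref{T:FE} removes the logarithms and raises the first rate to $1/2$. The best approximation rate $1/p$ is the one observed in the experiments of \cite[\S5]{BLN}. For $p\ne2$, we do not claim that the bounds for $u-u_\calT$ are optimal.
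\end{remark}

\end{document}
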